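\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\dd{\,{\rm d}}

\begin{document}

\title{Uniqueness of Constraint Minimizers for the Planar Schr\"odinger-Poisson System with Logarithmic Potentials: A Convexity Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $L^2$-critical constraint minimization problem for the planar Schr\"odinger-Poisson system with the external potential $\ln(1+|x|^2)$. Guo, Liang and Li proved that the positive minimizer is unique when the mass $\rho$ is slightly below the threshold $\rho^*$. We give a short proof of their theorem which works for every $\rho\in(0,\rho^*)$, and thus also settles their conjecture. Minimizers are radial, and the energy of a radial function is strictly convex once its density is regarded as a function of the enclosed mass.
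\end{abstract}

\section{Introduction}

This paper deals with the planar Schr\"odinger-Poisson system
\begin{equation}\label{system}
\left\{
\begin{aligned}
&i\psi_t-\Delta\psi+V(x)\psi+2\pi w\psi=|\psi|^2\psi\ \ \hbox{in}\ \ \R^2\times\R,\\
&\Delta w=|\psi|^2\ \ \hbox{in}\ \ \R^2\times\R,
\end{aligned}
\right.
\end{equation}
where $V(x)=\ln(1+|x|^2)$. Taking $\psi=e^{i\mu t}u(x)$ with $u$ real, and letting $w$ be the Newtonian potential of $u^2$, one arrives at
\begin{equation}\label{EL}
-\Delta u+V(x)u+\big(\ln|\cdot|*u^2\big)u=\mu u+u^3\ \ \hbox{in}\ \ \R^2.
\end{equation}
A variational framework for equations with a logarithmic convolution term was developed by Stubbe \cite{Stubbe} and by Cingolani and Weth \cite{CW}. Solutions of prescribed mass were studied by Cingolani and Jeanjean \cite{CJ} for $V\equiv0$, and the logarithmic external potential was considered by Dolbeault, Frank and Jeanjean \cite{DFJ} with another nonlinearity.

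Equation \eqref{EL} is the Euler-Lagrange equation of the problem
\begin{equation*}
e(\rho):=\inf_{u\in S_\rho}E(u),\quad S_\rho:=\big\{u\in X:\ \|u\|_2^2=\rho\big\},\quad \rho>0,
\end{equation*}
where $X$ is the Hilbert space of real functions $u\in H^1(\R^2)$ with $\int_{\R^2}Vu^2\dd x<\infty$, and
\begin{equation*}
\begin{aligned}
E(u)&:=\frac12\int_{\R^2}\big(|\nabla u|^2+Vu^2\big)\dd x+\frac14D(u)-\frac14\int_{\R^2}u^4\dd x,\\
D(u)&:=\int_{\R^2}\int_{\R^2}\ln|x-y|\,u^2(x)u^2(y)\dd x\dd y.
\end{aligned}
\end{equation*}
Put $\rho^*:=\|Q\|_2^2$, where $Q\in H^1(\R^2)$ is the positive radial solution of $-\Delta Q+Q=Q^3$ (cf. \cite{Kwong}). This number enters our argument only through the Gagliardo-Nirenberg inequality \cite{Weinstein}
\begin{equation}\label{GN}
\|u\|_4^4\leqslant\frac2{\rho^*}\|\nabla u\|_2^2\|u\|_2^2,\quad u\in H^1(\R^2).
\end{equation}

Guo, Liang and Li \cite{GLL} showed that $e(\rho)$ is attained exactly for $0<\rho<\rho^*$. Their main result \cite[Theorem 1.2]{GLL} states that the positive minimizer is unique if $\rho<\rho^*$ is close enough to $\rho^*$, and they conjectured that uniqueness holds on the whole interval $(0,\rho^*)$. Their proof, in the line of \cite{GLW}, combines a blow-up analysis as $\rho\nearrow\rho^*$, uniform exponential decay estimates, the nondegeneracy of $Q$ and local Pohozaev identities. We use none of these, and obtain both the theorem and the conjecture.

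\begin{theorem}\label{thm:main}
For every $\rho\in(0,\rho^*)$, the problem $e(\rho)$ has exactly one nonnegative minimizer. This minimizer is positive, radially symmetric and nonincreasing in $|x|$.
\end{theorem}

The idea of the proof is as follows. By rearrangement, nonnegative minimizers are radial. For such a function $u$ and $0<m<\rho$, let $r(m)$ be the radius of the disc centered at the origin which carries the mass $m$, and let $f(m)$ be the value of $u^2$ on its boundary. Then
\begin{equation}\label{radius}
\pi r^2(m)=\int_0^m\frac{{\rm d}t}{f(t)},
\end{equation}
and the energy becomes
\begin{equation}\label{energy}
E(u)=\int_0^\rho\Big[\frac{\pi^2}2r^2(f')^2+\frac12\ln(1+r^2)+\frac m2\ln r-\frac14f\Big]\dd m.
\end{equation}
The focusing term is now linear in $f$. Moreover, \eqref{radius} shows that $r^{-2}$ is concave in $f$, and this makes each of the other three terms convex. Averaging the functions $f$ of two distinct minimizers would therefore lower the energy.

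We comment on the origin of the ingredients. The variables $(m,f)$ are the radial version of a substitution used on the line by Benguria and Loss \cite[Section 2]{BL} to prove a sharp Gagliardo-Nirenberg inequality. Proving uniqueness by convexity in the density $u^2$ is classical \cite{BBL}, but does not apply here, since $-\int u^4$ is concave in $u^2$. The closest method known to us is that of Delgadino, Yan and Yao \cite{DYY} for aggregation-diffusion energies, which contain no gradient term. They interpolate the height of a radially decreasing density as a function of the mass lying \emph{below that height}; along their curve, too, the integral of the squared density is affine and the interaction energy is convex. We use instead the mass lying \emph{inside a disc}. The point of the present paper is that the Dirichlet integral and both logarithmic terms are then convex, by two applications of the Cauchy-Schwarz inequality.

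The rest of the paper has three sections. Section 2 contains the standard facts on symmetry, existence and positivity of minimizers, with proofs. Formula \eqref{energy} is derived in Section 3. In Section 4 we establish the convexity and deduce Theorem \ref{thm:main}.

\section{Preliminaries}

As in \cite{Stubbe,CW}, we treat the two signs of the kernel separately, writing $\ln=\ln^+-\ln^-$. Since $|x-y|^2\leqslant(1+|x|^2)(1+|y|^2)$ and $\ln^-|\cdot|\in L^2(\R^2)$, we have
\begin{equation}\label{kernel}
\ln^+|x-y|\leqslant\frac{V(x)+V(y)}2,\qquad
\big\|\ln^-|\cdot|*g\big\|_\infty\leqslant C\|g\|_2\ \ \hbox{for}\ \ g\in L^2(\R^2).
\end{equation}
Hence, for $u\in X$, the integral $D(u)$ converges absolutely and $\ln|\cdot|*u^2$ is locally bounded.

Let $u^*$ denote the symmetric-decreasing rearrangement of $0\leqslant u\in H^1(\R^2)$. It has the same $L^p$ norms as $u$. We need three classical inequalities \cite[Lemma 7.17, Theorems 3.4 and 3.7]{LL}, in which $G>0$ is a bounded radial function that decreases strictly to $0$ as $|x|$ increases:
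\begin{enumerate}
\item[(R1)] $u^*\in H^1(\R^2)$ and $\|\nabla u^*\|_2\leqslant\|\nabla u\|_2$;
\item[(R2)] $\int Gu^2\dd x\leqslant\int G(u^*)^2\dd x$, with equality only if $u=u^*$;
\item[(R3)] $\iint G(x-y)u^2(x)u^2(y)\dd x\dd y$ does not decrease when $u$ is replaced by $u^*$.
\end{enumerate}

\begin{lemma}\label{lem:sym}
Every nonnegative minimizer $u$ of $e(\rho)$ satisfies $u=u^*$.
\end{lemma}

\noindent{\bf Proof.}
For $a>0$ we have $\ln a=\int_0^\infty(e^{-t}-e^{-ta})\,t^{-1}\dd t$, and the integrand does not change sign. With $G_t(x):=e^{-t|x|^2}$, the theorems of Tonelli and Fubini give
\begin{align*}
\int_{\R^2}Vv^2\dd x&=\int_0^\infty\Big(\rho-\int_{\R^2}G_tv^2\dd x\Big)e^{-t}\frac{{\rm d}t}t\quad\hbox{if}\ \ \|v\|_2^2=\rho,\\
2D(v)&=\int_0^\infty\Big(\rho^2e^{-t}-\int_{\R^2}\int_{\R^2}G_t(x-y)v^2(x)v^2(y)\dd x\dd y\Big)\frac{{\rm d}t}t\quad\hbox{if}\ \ v\in S_\rho.
\end{align*}
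Suppose $u\neq u^*$. By the first identity and (R2), $\int V(u^*)^2<\int Vu^2$, so that $u^*\in S_\rho$. By the second identity and (R3), $D(u^*)\leqslant D(u)$. Together with (R1), this yields $E(u^*)<E(u)$, a contradiction.
\qed

\subsection{The existence of positive minimizers for $e(\rho)$}

The next lemma is proved by the direct method, as in \cite{CJ,GLL}.

\begin{lemma}\label{lem:exist}
If $0<\rho<\rho^*$, then $e(\rho)$ has a positive minimizer.
\end{lemma}

\noindent{\bf Proof.}
Write $D=D^+-D^-$ according to $\ln=\ln^+-\ln^-$. For $u\in S_\rho$, \eqref{kernel} and \eqref{GN} give $D^-(u)\leqslant C\rho\|u\|_4^2\leqslant C_\rho\|\nabla u\|_2$, and hence
\begin{equation*}
E(u)\geqslant\frac12\Big(1-\frac\rho{\rho^*}\Big)\|\nabla u\|_2^2+\frac12\int_{\R^2}Vu^2\dd x-C_\rho\|\nabla u\|_2.
\end{equation*}
Take a minimizing sequence $\{u_n\}$, with $u_n\geqslant0$ since $E(|u|)=E(u)$. It is bounded in $X$. By Rellich's theorem and the fact that $V(x)\to\infty$ as $|x|\to\infty$, a subsequence converges to some $u\geqslant 0$ weakly in $X$, almost everywhere and in $L^2(\R^2)$. By \eqref{GN} it also converges in $L^4(\R^2)$. Thus $u\in S_\rho$, and $D^-(u_n)\to D^-(u)$ by \eqref{kernel}, because $u_n^2\to u^2$ in $L^1\cap L^2$. Fatou's lemma for $D^+$ and the weak lower semicontinuity of the quadratic part of $E$ show that $u$ is a minimizer.

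By Lemma \ref{lem:sym}, $u=u(s)$ is a nonincreasing function of $s=|x|$. It is a weak solution of \eqref{EL} for some $\mu\in\R$, so that $(su')'=c(s)u$ on $(0,\infty)$ with $c$ locally bounded. In particular $u\in C^1(0,\infty)$. If $u\geqslant0$ vanished at some $s_0>0$, then $u'(s_0)=0$ as well, and uniqueness for the linear initial value problem would give $u\equiv0$. Therefore $u>0$.
\qed

\section{The Energy in Terms of the Enclosed Mass}

In this section we justify \eqref{radius} and \eqref{energy}. Let $\mathcal A_\rho$ be the set of radial functions $u\geqslant0$ with $\|u\|_2^2=\rho$ whose profile $u(s)$ is nonincreasing and locally absolutely continuous on $(0,\infty)$. By Lemma \ref{lem:sym}, every nonnegative minimizer lies in $\mathcal A_\rho$. A function $u\in\mathcal A_\rho$ is locally absolutely continuous on each line that misses the origin, so it belongs to $H^1(\R^2)$ as soon as its pointwise gradient is square integrable.

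Given $u\in\mathcal A_\rho$, set $R:=\sup\{s:u(s)>0\}\in(0,\infty]$. The map $s\mapsto\int_{B_s(0)}u^2\dd x$ is an increasing $C^1$ diffeomorphism of $(0,R)$ onto $(0,\rho)$. We denote its inverse by $r(m)$ and define
\begin{equation}\label{deff}
f(m):=u^2\big(r(m)\big),\quad 0<m<\rho.
\end{equation}
Then $2\pi rr'f=1$ and $r(0+)=0$, which is \eqref{radius}. Since $u(s)\to0$ as $s\nearrow R$, the function $f$ belongs to the convex set
\begin{equation*}
\mathcal F_\rho:=\big\{f\in W^{1,1}_{loc}(0,\rho):\ f>0,\ \ f'\leqslant0,\ \ f(\rho-)=0\big\},
\end{equation*}
whose elements are identified with their continuous representatives.

\begin{lemma}\label{lem:mass}
The map $u\mapsto f$ is a bijection from $\mathcal A_\rho$ onto $\mathcal F_\rho$. For $u\in\mathcal A_\rho$, the identities
\begin{equation}\label{terms}
\begin{gathered}
\int_{\R^2}|\nabla u|^2\dd x=\pi^2\int_0^\rho r^2(f')^2\dd m,\qquad \int_{\R^2}u^4\dd x=\int_0^\rho f\dd m,\\
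\int_{\R^2}Vu^2\dd x=\int_0^\rho\ln(1+r^2)\dd m
\end{gathered}
\end{equation}
hold in $[0,\infty]$. If moreover $u\in X$, then \eqref{energy} holds, and each of its four terms is integrable.
\end{lemma}

\noindent{\bf Proof.}
The function $f$ determines $r$ by \eqref{radius}, and then $u$ by \eqref{deff}, so the map is injective. Now let $f\in\mathcal F_\rho$ be given. Since $1/f$ is positive, continuous and bounded near $0$, formula \eqref{radius} defines an increasing $C^1$ diffeomorphism $r$ of $(0,\rho)$ onto some interval $(0,R)$, where $R\leqslant\infty$. Set $u(r(m)):=\sqrt{f(m)}$, and $u:=0$ on $[R,\infty)$ if $R<\infty$. This profile is nonincreasing, locally absolutely continuous on $(0,R)$, and tends to $0$ as $s\nearrow R$. It is therefore locally absolutely continuous on $(0,\infty)$. Since $2\pi rr'f=1$, the mass of $u$ in $B_{r(m)}(0)$ equals $m$. Thus $u\in\mathcal A_\rho$, and $u$ is mapped to $f$.

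For $u\in\mathcal A_\rho$ and a Borel function $g\geqslant0$, the substitution $s=r(m)$ gives
\begin{equation}\label{subst}
\int_{\R^2}g(|x|)u^2(x)\dd x=\int_0^\rho g\big(r(m)\big)\dd m.
\end{equation}
Differentiating \eqref{deff}, we find $f'=2u(r)u'(r)r'=u'(r)/\big(\pi ru(r)\big)$ almost everywhere. Hence \eqref{terms} follows by taking $g=(u'/u)^2$, $g=u^2$ and $g=\ln(1+s^2)$ on $(0,R)$.

Finally, let $u\in X$. The mean of $\ln|x-y|$ over the circle $|y|=s$ is $\ln\max\{|x|,s\}$ (Newton's theorem \cite[Theorem 9.7]{LL}). Using \eqref{subst} in both variables, we obtain
\begin{equation*}
D(u)=\int_0^\rho\int_0^\rho\ln r\big(\max\{m,n\}\big)\dd n\dd m=2\int_0^\rho m\ln r(m)\dd m,
\end{equation*}
where all integrals converge absolutely by \eqref{kernel}. This proves \eqref{energy}.
\qed

\section{Uniqueness of Minimizers for $e(\rho)$}

We now show that $E$ is strictly midpoint convex in $f$. The only tool is the Cauchy-Schwarz inequality in the form
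\begin{equation}\label{CS}
\frac{(a_0+a_1)^2}{b_0+b_1}\leqslant\frac{a_0^2}{b_0}+\frac{a_1^2}{b_1},\qquad a_0,a_1\in\R,\ \ b_0,b_1>0.
\end{equation}

\begin{proposition}\label{prop:convex}
Let $u_0,u_1\in\mathcal A_\rho\cap X$ be distinct, and let $f_0,f_1\in\mathcal F_\rho$ correspond to them. Then the function $u\in\mathcal A_\rho$ corresponding to $f:=\frac12(f_0+f_1)$ belongs to $S_\rho$, and
\begin{equation*}
E(u)<\frac12\big[E(u_0)+E(u_1)\big].
\end{equation*}
\end{proposition}

\noindent{\bf Proof.}
Let $r_0,r_1,r$ be defined from $f_0,f_1,f$ by \eqref{radius}. Fix $m\in(0,\rho)$ and put $a_i:=r_i^{-2}(m)$. By \eqref{CS},
\begin{equation*}
\frac{(a_0+a_1)^2}{2f(t)}\leqslant\frac{a_0^2}{f_0(t)}+\frac{a_1^2}{f_1(t)},\quad 0<t<m.
\end{equation*}
Integrating in $t$ and dividing by $\pi$ gives $\frac12(a_0+a_1)^2r^2(m)\leqslant a_0+a_1$. Therefore
\begin{equation}\label{key}
r^2\leqslant\frac2{r_0^{-2}+r_1^{-2}}\leqslant r_0r_1\ \ \hbox{on}\ \ (0,\rho),
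\end{equation}
and the second inequality is strict wherever $r_0\neq r_1$.

The first inequality of \eqref{key} and another use of \eqref{CS} yield
\begin{equation}\label{c1}
r^2(f')^2\leqslant\frac12\,\frac{(f_0'+f_1')^2}{r_0^{-2}+r_1^{-2}}\leqslant\frac12\big[r_0^2(f_0')^2+r_1^2(f_1')^2\big]\ \ \hbox{a.e. on}\ \ (0,\rho).
\end{equation}
From $r^2\leqslant r_0r_1$ and $(1+r_0r_1)^2\leqslant(1+r_0^2)(1+r_1^2)$ we get
\begin{align}
\ln(1+r^2)&\leqslant\frac12\big[\ln(1+r_0^2)+\ln(1+r_1^2)\big],\label{c2}\\
\ln r&\leqslant\frac12\big[\ln r_0+\ln r_1\big].\label{c3}
\end{align}
By \eqref{terms}, \eqref{c1} and \eqref{c2}, we have $u\in S_\rho$, so \eqref{energy} applies to $u$. Since $f_0\not\equiv f_1$, the continuous functions $r_0$ and $r_1$ differ on some interval, where \eqref{c3} is strict. Inserting \eqref{c1}--\eqref{c3} into \eqref{energy}, whose last term is linear in $f$, we obtain the assertion.
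\qed
\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $0<\rho<\rho^*$. Lemma \ref{lem:exist} provides a positive minimizer $u_0$, which is radial and nonincreasing by Lemma \ref{lem:sym}. Any other nonnegative minimizer $u_1$ also lies in $\mathcal A_\rho\cap X$ by Lemma \ref{lem:sym}. If $u_1\neq u_0$, then Proposition \ref{prop:convex} gives $u\in S_\rho$ with $E(u)<e(\rho)$, which is impossible. Hence $u_1=u_0$.
\qed

\begin{thebibliography}{99}

\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, The Thomas-Fermi-von Weizs\"acker theory of atoms and molecules, Comm. Math. Phys. 79 (1981), 167--180.

\bibitem{BL} R. D. Benguria and M. Loss, Connection between the Lieb-Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004), 53--61; arXiv:math-ph/0402048.

\bibitem{CJ} S. Cingolani and L. Jeanjean, Stationary waves with prescribed $L^2$-norm for the planar Schr\"odinger-Poisson system, SIAM J. Math. Anal. 51 (2019), 3533--3568.

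\bibitem{CW} S. Cingolani and T. Weth, On the planar Schr\"odinger-Poisson system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 169--197.

\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and non-uniqueness of steady states of aggregation-diffusion equations, Comm. Pure Appl. Math. 75 (2022), 3--59; arXiv:1908.09782.

\bibitem{DFJ} J. Dolbeault, R. L. Frank and L. Jeanjean, Logarithmic estimates for mean-field models in dimension two and the Schr\"odinger-Poisson system, C. R. Math. Acad. Sci. Paris 359 (2021), 1279--1293.

\bibitem{GLL} Y. Guo, W. Liang and Y. Li, Existence and uniqueness of constraint minimizers for the planar Schr\"odinger-Poisson system with logarithmic potentials, J. Differential Equations 369 (2023), 299--352; arXiv:2212.00234.

\bibitem{GLW} Y. Guo, C. Lin and J. Wei, Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose-Einstein condensates, SIAM J. Math. Anal. 49 (2017), 3671--3715.

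\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{Stubbe} J. Stubbe, Bound states of two-dimensional Schr\"odinger-Newton equations, arXiv:0807.4059 (2008).

\bibitem{Weinstein} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
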